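# Supergravity spectrum on $AdS_2\times S^2\times CY_3$ at all Kaluza-Klein levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of type IIB supergravity on $AdS_2\times S^2\times X$ is determined at every Kaluza-Klein level, for every compact Calabi-Yau threefold $X$. The modes with eigenvalue $\lambda>0$ of the Laplacian of $X$ form long $SU(1,1|2)$ multiplets, whose lowest components have spin $j$ and weight $h=-\frac12+\sqrt{(j+\frac12)^2+\lambda}$. Their multiplicities are given in closed form in terms of the Hodge spectrum of $X$. The previously known towers of short multiplets make up the level $\lambda=0$. We also identify all tachyons in the massive spectrum, and show that supersymmetry requires the alternative quantization for some of them.

## 1 Introduction

The fluctuations of the $AdS_2\times S^2$ throat of a BPS black hole are expected to give the single-particle operators of a dual superconformal quantum mechanics. Michelson and Spradlin [1] computed them in pure $\mathcal N=2$, $D=4$ supergravity and found two towers of short $SU(1,1|2)$ multiplets, together with a few boundary modes. The computation has been extended to $\mathcal N=8$ supergravity [2,3], to general $\mathcal N=2$ matter [4], and to non-BPS throats [5].

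All of these are spectra of four-dimensional theories. In string theory the throat is $AdS_2\times S^2\times X$, and these spectra contain only the modes that are harmonic on $X$. To our knowledge the remaining modes have not been determined, even for $X=T^6$. Here we find all of them in type IIB supergravity. They form long multiplets with

$$h(h+1)=j(j+1)+\lambda , \tag{1.1}$$

and the full list is given in (5.6).

The closest precedent for (1.1) is the hybrid string model of [6]. There the worldsheet theory factorizes into a supercoset and the sigma model on $X$, which suggests a mass-shell condition of this form. In the Green-Schwarz string, however, the flux couples the two sectors, and the relation between the two descriptions was left open in [7]. We use supergravity only. Kaluza-Klein modes of a different throat, that of an $AdS_5$ black hole, were recently studied in [8], in sectors where the fields do not mix.

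The difficulty is that the five-form flux has legs along $X$. It mixes fields of different spin, and the metric and four-form make up a coupled system with 70 polarizations. We avoid diagonalizing this system. We first construct solutions that are annihilated by half of the supercharges and do not feel the flux. We then generate multiplets from them, and prove by counting that nothing else exists.

Several ingredients are borrowed. The type IIB multiplet is generated from the axio-dilaton in the chiral superfield formalism [9], and its $U(1)$ charge was used to grade a Kaluza-Klein spectrum in [10]. Spectra on general Sasaki-Einstein spaces were expressed through Laplace eigenforms in [11]. The identity (5.1) is a case of Kac's criterion for typical representations [12].

Section 2 describes the background and its supersymmetry. Sections 3 and 4 treat the bosonic and fermionic fluctuations. Section 5 assembles them into multiplets and proves completeness. Conventions are in Appendix A.

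## 2 The $AdS_2\times S^2\times X$ supergravity solution

### 2.1 Field equations

We use type IIB supergravity [13] in the conventions of [14]. A background with only a metric and a five-form obeys

$$R_{MN}=\tfrac1{96}F_{MPQRS}F_N{}^{PQRS},\qquad F=*F,\qquad dF=0 . \tag{2.1}$$

Such a background preserves a $U(1)$ symmetry, with the following charges $q$.

| fluctuation | $q$ |
|---|---|
| axio-dilaton $\tau$ | $2$ |
| dilatino $\chi$ | $3/2$ |
| two-form $B$, with $G=dB$ | $1$ |
| gravitino $\psi_M$ | $1/2$ |
| metric and four-form | $0$ |

The conjugate fields have the opposite charges, and we treat them as independent. Fields of different charge decouple at linear order. The charged fields obey [13,15]

$$\Box\tau=0,\qquad \nabla^PG_{MNP}=-\tfrac i6F_{MNPQR}G^{PQR}, \tag{2.2}$$

$$\Gamma^M\nabla_M\chi=\tfrac i8\hat F\chi,\qquad \Gamma^{MNP}D_N\psi_P=0,\qquad D_M\equiv\nabla_M+\tfrac i{16}\hat F\,\Gamma_M . \tag{2.3}$$

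A hat denotes contraction with gamma matrices. The sign in the dilatino equation depends on conventions and does not affect any result below. The gravitino has the gauge symmetry $\delta\psi_M=D_M\epsilon$.

### 2.2 Freund-Rubin ansatz

Let $X$ be a compact six-manifold with holonomy contained in $SU(3)$, Kähler form $\omega$ and holomorphic three-form $\Omega$. This includes $T^6$ and $K3\times T^2$. The background is

$$ds^2=-\cosh^2\!\rho\,dt^2+d\rho^2+ds^2_{S^2}+ds^2_X,\qquad F=\mathrm{vol}_{AdS}\wedge\mathrm{Re}\,\Omega+\mathrm{vol}_{S}\wedge\mathrm{Im}\,\Omega . \tag{2.4}$$

The orientation is chosen so that $F=*F$. The right side of Einstein's equation is then $-g$ on $AdS_2$, $+g$ on $S^2$ and zero on $X$, so both radii equal one. This is the throat of a BPS black hole made of wrapped D3-branes, with $X$ at its attractor point [6].

### 2.3 Supersymmetry

Spinors on $X$ transform as $\mathbf 1+\mathbf 1+\mathbf 3+\bar{\mathbf 3}$ of $SU(3)$. Let $\Pi$ project onto the singlets, and let $\Pi_-$ be its restriction to negative ten-dimensional chirality. Define

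$$W=\tfrac i4\,\Gamma^{01}\,\widehat{\mathrm{Re}\,\Omega}.$$

The matrix $\widehat{\mathrm{Re}\,\Omega}$ exchanges the two singlets and annihilates the triplets, while $\Gamma^m$ maps singlets to triplets. Hence

$$W^2=\Pi,\qquad W=\Pi W\Pi,\qquad \Pi\,\Gamma^m\Pi=0 . \tag{2.5}$$

By self-duality, $\hat F$ vanishes on spinors of negative chirality and equals $-8iW$ on spinors of positive chirality. In particular $\hat F=\Pi_-\hat F$ and $D_M\epsilon=(\nabla_M+\frac12W\Gamma_M)\epsilon$.

For $\epsilon=\Pi_-\epsilon$ parallel along $X$, the equation $D_M\epsilon=0$ is the Killing spinor equation of the unit $AdS_2\times S^2$. Its four complex solutions span the image of $\Pi_-$ at each point.

These spinors generate the superalgebra of $SU(1,1|2)$, with no central charge. The algebra is derived for $T^6$ in [7], and that calculation uses only the parallel tensors. The transformations linear in $\epsilon$ give four supercharges $Q$, which raise $q$ by $\frac12$. Those linear in $\epsilon^c$ give four supercharges $\bar Q$, which lower it. On linearized solutions modulo gauge transformations,

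$$\{Q,Q\}=\{\bar Q,\bar Q\}=0,\qquad \{Q_{r\alpha},\bar Q_{s\beta}\}=\varepsilon_{\alpha\beta}L_{rs}-\varepsilon_{rs}J_{\alpha\beta}. \tag{2.6}$$

Here $L_{rs}$ and $J_{\alpha\beta}$ generate the complexified $SL(2,\mathbb R)$ and $SU(2)$, and they obey the same commutation relations. Their Casimirs $L^2$ and $J^2$ equal $w(w-1)$ and $j(j+1)$ on a representation of weight $w$ and spin $j$.

We call a solution a *top solution* if all four $Q$'s annihilate it. The only variations we need explicitly are

$$\delta\tau\propto\overline{\epsilon^c}\,\chi,\qquad \delta\chi=\tfrac i4\hat G\epsilon+i\Gamma^M\partial_M\tau\,\epsilon^c . \tag{2.7}$$

Every solution for $\tau$ is a top solution. A dilatino solution is a top solution if $\Pi\chi=0$, and a two-form solution is one if $\hat G\,\Pi_-=0$.

## 3 Bosonic Kaluza-Klein spectrum

### 3.1 Harmonic expansion on $X$

We expand every field in eigenmodes of the standard Laplacian $\Delta_X$ [16]. This is the Hodge Laplacian on forms and the Lichnerowicz operator on symmetric tensors. On spinors and vector-spinors it is $-\mathcal D_X^2$, where $\mathcal D_X=\Gamma^m\nabla_m$.

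The operator $\Delta_X$ commutes with parallel bundle maps, with $d$ and with $\mathcal D_X$. Since $X$ is Ricci flat, it also commutes with the covariant derivative of one-forms and spinors. It commutes with the adjoints of all these operators as well.

The linearized field equations, gauge transformations and supersymmetry transformations contain no other internal operators. For the spin connection term in $\delta\psi_m$ this follows from

$$\Gamma^{np}\nabla_nh_{mp}\,\epsilon=\mathcal D_X(h_{mp}\Gamma^p\epsilon)-\nabla^ph_{mp}\,\epsilon .$$

We may therefore work at a fixed eigenvalue $\lambda$ of $\Delta_X$. **From now on $\lambda>0$.**

The dimension $[R]$ of the eigenspace depends only on the $SU(3)$ representation $R$ carried by the field. Write

$$a=[\mathbf 1],\qquad b=[\mathbf 3]=[\bar{\mathbf 3}],\qquad c=[\mathbf 3\otimes\bar{\mathbf 3}]=[\mathbf 3\otimes\mathbf 3]=[\bar{\mathbf 3}\otimes\bar{\mathbf 3}] . \tag{3.1}$$

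To obtain the equalities for $c$, use $\Omega$ to identify $\mathbf 3\otimes\mathbf 3$ with $(1,2)$-forms and $(1,3)$-forms with $(1,0)$-forms. The $\bar\partial$ complex of $(1,\bullet)$-forms is exact at $\lambda>0$, so there are equally many eigenforms of types $(1,2)$ and $(1,1)$.

It is convenient to introduce three further complex dimensions:

- $n_0$ counts the eigenfunctions $f$;
- $n_1$ counts the coclosed $(0,1)$ eigenforms $\xi$;
- $n_2$ counts the coclosed primitive $(1,1)$ eigenforms $\sigma$.

The $(0,1)$ eigenspace is the direct sum of the spaces spanned by $\bar\partial f$ and $\xi$. By the Kähler identities, the $(1,1)$ eigenspace is the direct sum of those spanned by $f\omega$, $\partial\bar\partial f$, $\partial\xi$, $\bar\partial\bar\xi$ and $\sigma$. Thus

$$n_0=a,\qquad n_1=b-a,\qquad n_2=c-2b . \tag{3.2}$$

### 3.2 Counting solutions

Fix the time dependence $e^{-iEt}$, with $E$ any complex number. At fixed $\lambda$ and $j$ the field equations become ordinary differential equations in $\rho$. We impose no boundary conditions until section 5.3. A scalar or Dirac field on $AdS_2$ then has two solutions for each $E$.

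A component of helicity $s$ on $S^2$ has one harmonic for each $j=|s|,|s|+1,\dots$. We record a space of solutions by a polynomial $\sum_sp_su^s$. This means that spin $j$ occurs $2\sum p_s$ times, where the sum is over $|s|\le j$ with $j-s$ an integer. Inequalities between such polynomials are meant spin by spin. This notation includes the exceptional low values of $j$ automatically.

Put $y=u^{1/2}+u^{-1/2}$. A spinor index on $S^2$ contributes a factor $y$ and a vector index a factor $y^2-2$. Tensoring a space of solutions with an $SU(2)$ doublet multiplies its polynomial by $y$. The tangent space of $S^2\times X$ is

$$V=(y^2-2)+\mathbf 3+\bar{\mathbf 3}. \tag{3.3}$$

We write $N_q$ for the polynomial of all solutions of charge $q$ modulo gauge transformations. We write $T_q$ for that of the top solutions we construct.

On $AdS_2\times S^2$, the operator $L^2-J^2$ is minus the Hodge Laplacian on forms and the square of the Dirac operator on spinors. A free four-dimensional scalar, Dirac or Proca field of mass squared $\lambda$ therefore has

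$$L^2-J^2=\lambda . \tag{3.4}$$

Its modes of spin $j$ have weight

$$w_j=\tfrac12+\sqrt{(j+\tfrac12)^2+\lambda}. \tag{3.5}$$

### 3.3 The axio-dilaton

The solutions are $\tau=\phi f$, where $\phi$ is a free scalar of mass squared $\lambda$ on $AdS_2\times S^2$. They satisfy (3.4), and

$$N_2=T_2=a . \tag{3.6}$$

### 3.4 The two-form

We first bound the number of solutions. The field strength obeys $dG=0$ and $d{*G}=\pm iF\wedge G$. Let $\delta_X$ be the codifferential of $X$. Since $d\delta_X+\delta_Xd=\lambda$, closed forms are exact, both in spacetime and on a slice $\Sigma$ of constant $\rho$. In particular $G$ determines $B$ up to a gauge transformation.

The components of the equations that contain $d\rho$ are first order evolution equations for the pullbacks $G|_\Sigma$ and $*G|_\Sigma$. Together these pullbacks contain all components of $G$. The remaining equations say that $G|_\Sigma$ is closed, and they determine $*G|_\Sigma$ up to a closed seven-form.

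By exactness and Hodge duality, the closed three-forms and the closed seven-forms on $\Sigma$ are each counted by $\Lambda^2-\Lambda^1+\Lambda^0$ of the tangent space $V+1$. This combination equals $\Lambda^2V$. Therefore

$$N_1\le[\Lambda^2V]=a+2b(y^2-2)+(2b+c)=2by^2+a-2b+c . \tag{3.7}$$

Next we construct top solutions. If $\hat G\,\Pi_-=0$, then $\hat G\hat F=0$. The part of this product with two gamma matrices is proportional to $F_{MNPQR}G^{PQR}$, so the flux term in (2.2) vanishes. It is thus enough to find solutions of the free equation with $\hat G\,\Pi_-=0$.

Let $\phi$ be a free scalar and $A$ a Proca field on $AdS_2\times S^2$, both of mass squared $\lambda$. Consider

$$B=\phi\,\sigma,\qquad\qquad B=A\wedge d^cf+\varsigma\,f*_4dA , \tag{3.8}$$

where the sign $\varsigma=\pm1$ is fixed below. Both forms are divergence free and are annihilated by the ten-dimensional Hodge Laplacian. They therefore solve the free equation, and $\hat G=\Gamma^M\nabla_M\hat B$.

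For the first form, $\hat\sigma$ is a generator of $SU(3)$. Hence $\hat B\,\Pi_-=0$, and differentiating gives $\hat G\,\Pi_-=0$.

For the second form, let $I=\frac13\hat\omega$. On singlets $\Gamma^{45}=\Gamma^{67}=\Gamma^{89}=I$. This gives $\widehat{d^cf}\,\Pi_-=\widehat{df}\,I\,\Pi_-$ and, with the chirality condition, $\Gamma^{0123}\Pi_-=\pm I\,\Pi_-$. Since $\widehat{*_4dA}=\pm\widehat{dA}\,\Gamma^{0123}$, we can choose $\varsigma$ so that

$$\hat B\,\Pi_-=\big(\hat A\,\widehat{df}-f\,\widehat{dA}\big)I\,\Pi_- . \tag{3.9}$$

Acting on the bracket, the four-dimensional part of $\Gamma^M\nabla_M$ gives $\widehat{dA}\,\widehat{df}-\lambda f\hat A$. The internal part gives $\lambda f\hat A-\widehat{dA}\,\widehat{df}$. These cancel, so again $\hat G\,\Pi_-=0$.

All of the solutions (3.8) obey $\delta_XB=0$, which implies $\lambda B=\delta_XG$. No nonzero combination of them is pure gauge.

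For a spherical harmonic $Y$ of spin $j$, the polarizations of $A$ are

$$Y*_{AdS}d\varphi,\qquad \varphi*_SdY,\qquad j(j+1)\,Yd\varphi+\big(j(j+1)+\lambda\big)\varphi\,dY .$$

In each case $\varphi$ is an $AdS_2$ scalar of mass squared $j(j+1)+\lambda$. The last two polarizations vanish for $j=0$. The solutions (3.8) therefore satisfy (3.4), and

$$T_1=n_0(y^2-1)+n_2=a(y^2-1)+c-2b . \tag{3.10}$$

The metric and the four-form will be determined by supersymmetry in section 5.

## 4 Fermionic Kaluza-Klein spectrum

### 4.1 Spinors

Split the Dirac operator into three anticommuting parts. The dilatino equation is

$$(\mathcal D_{AdS}+\mathcal D_S+\mathcal D_X)\chi=W\chi , \tag{4.1}$$

where $\mathcal D_S^2=-(j+\frac12)^2$ and $\mathcal D_X^2=-\lambda$.

For a Weyl spinor the chirality on $AdS_2$ is fixed by those on $S^2$ and $X$. Its components are therefore counted by

$$S=y\,(\mathbf 1+\mathbf 1+\mathbf 3+\bar{\mathbf 3}).$$

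Equation (4.1) is a first order system without constraints, so

$$N_{3/2}=\tfrac12[S]=(a+b)\,y . \tag{4.2}$$

The internal spinor eigenspace has dimension $2a+2b$. The spinors $f\eta$ and $\mathcal D_X(f\eta)$, with $\eta$ one of the two parallel singlets, span a subspace of dimension $4a$. Its orthogonal complement has dimension $2n_1$, is preserved by $\mathcal D_X$, and is annihilated by $\Pi$.

On this complement $W=0$ and $\chi$ is a free Dirac field. These are top solutions satisfying (3.4), with

$$T_{3/2}=n_1y=(b-a)\,y . \tag{4.3}$$

The rest of (4.1) is not needed for the derivation, but solving it provides a check. On the subspace of dimension $4a$ define

$$W'=\lambda^{-1}\mathcal D_XW\mathcal D_X,\qquad U=W+W',\qquad Z=(W-W')\Gamma_{11}.$$

By (2.5), $WW'=W'W=0$ and $W^2+W'^2=1$. It follows that $U^2=1$ and $Z^2=-1$. The operator $U$ commutes with $\mathcal D_{AdS}$ and anticommutes with $\mathcal D_S$, $\mathcal D_X$ and $Z$. The operator $Z$ commutes with $\mathcal D_S$ and anticommutes with $\mathcal D_{AdS}$ and $\mathcal D_X$.

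Since $W\chi=\frac12(U+Z)\chi$, multiplying (4.1) by $U$ gives

$$U\mathcal D_{AdS}\,\chi=(\tfrac12+M)\chi,\qquad M=-U(\mathcal D_S-\tfrac12Z+\mathcal D_X),\qquad M^2=(Z\mathcal D_S+\tfrac12)^2+\lambda .$$

The matrices $U\Gamma^\mu$ are $AdS_2$ gamma matrices that commute with $M$, so $\frac12+M$ is the mass matrix.

The eigenvalues of $Z\mathcal D_S$ are $\pm(j+\frac12)$, and $\Gamma^{23}$ exchanges them. At fixed $Z\mathcal D_S$, the invertible operator $(\mathcal D_S-\frac12Z)\mathcal D_X$ reverses the sign of $M$. Hence each $f$ gives one field of spin $j$ with each of the four masses

$$|m|=\sqrt{(l+\tfrac12)^2+\lambda}\ \pm\tfrac12,\qquad l=j+\tfrac12\ \text{ or }\ j-\tfrac12 . \tag{4.4}$$

### 4.2 Gravitini

For the gravitino we need only an upper bound. Let $i,k$ label the nine directions along $\Sigma$. Choose the gauge $\psi_\rho=0$. A residual gauge parameter obeys $D_\rho\epsilon=0$ and is determined by its value on $\Sigma$.

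The map $\psi_k\mapsto\Gamma^{ik}\psi_k$ is invertible in nine dimensions. The tangential equations therefore determine $\partial_\rho\psi_i$, and a solution is fixed by its data on $\Sigma$. These data are counted by $(V+1)\otimes S$. They are subject to the constraint

$$\Gamma^{\rho ik}D_i\psi_k=0 \tag{4.5}$$

and to the residual transformations $\delta\psi_i=D_i\epsilon$.

The residual transformations act injectively. Indeed, suppose that $D_m\epsilon=0$ along $X$. The triplet part of this equation says that $(1-\Pi)\epsilon$ is parallel, so it vanishes because $\lambda>0$. By (2.5) the equation then reduces to $\nabla_m\epsilon=0$, and hence $\epsilon=0$.

The constraints (4.5) are independent. The operator $\Gamma^{MNP}D_N$ comes from an action and is formally self-adjoint. The adjoint of the constraint map is therefore $\epsilon\mapsto\Gamma^{\rho ik}D_k\epsilon$, up to a sign and at frequency $\bar E$. This map is injective by what we have just shown, so the constraint map is surjective.

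The constraint and the residual transformations thus each remove one copy of $S$. We obtain

$$N_{1/2}\le\tfrac12\,[(V-1)\otimes S]=y\big\{(y^2-3)(a+b)+2b+2c\big\}=(a+b)y^3+(2c-3a-b)\,y . \tag{4.6}$$

## 5 $SU(1,1|2)$ composition of the spectrum

### 5.1 Multiplets generated by top solutions

Let $Q^4$ and $\bar Q^4$ be the products of all four supercharges of each kind. Both are singlets of $SL(2,\mathbb R)\times SU(2)$. Any $v$ annihilated by the $Q$'s obeys

$$Q^4\bar Q^4v=C\,(L^2-J^2)^2\,v , \tag{5.1}$$

where $C$ is a nonzero constant.

To prove this, move the $Q$'s to the right. What remains is an invariant polynomial in $L_{rs}$ and $J_{\alpha\beta}$ of degree at most four. Its leading term is the determinant of the $4\times4$ matrix $\{Q,\bar Q\}$ in (2.6), which is a nonzero multiple of $(L^2-J^2)^2$. The polynomial is therefore

$$C\big[(L^2-J^2)^2+c_1L^2+c_2J^2+c_3\big].$$

The automorphism $L\leftrightarrow J$, $Q_{r\alpha}\to Q_{\alpha r}$, $\bar Q_{r\alpha}\to-\bar Q_{\alpha r}$ fixes $Q^4\bar Q^4$. Hence $c_1=c_2$.

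Now consider the short multiplets [17]. With $(w,j)_q$ denoting weight, spin and charge, they are

$$\mathbf k=(k,k)_0\oplus(k+\tfrac12,k-\tfrac12)_{\pm1/2}\oplus(k+1,k-1)_0 . \tag{5.2}$$

They contain only three charges, so $\bar Q^4$ vanishes on them. Their states of highest charge have $L^2=J^2=k^2-\frac14$. Thus $2c_1(k^2-\frac14)+c_3=0$ for all $k\ge1$, and (5.1) follows.

On our top solutions the right side of (5.1) is $C\lambda^2v$. The map $v\mapsto\bar Q^4v$ is therefore injective, and this has two consequences.

First, if $v$ has charge $q$, the complex conjugate of $\bar Q^4v$ is a top solution of charge $2-q$ that satisfies (3.4). Applying this to $q=2$ and $q=\frac32$ gives new top solutions with

$$T_0=T_2,\qquad T_{1/2}=T_{3/2}. \tag{5.3}$$

Second, the sixteen monomials in the $\bar Q$'s act freely on the space of all these top solutions. Suppose there were a linear relation, and choose a shortest monomial that occurs in it, with coefficient $v\ne0$. Multiplying by the complementary monomial removes every other term and leaves $\bar Q^4v=0$, which is impossible.

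### 5.2 Completeness

The top solutions and their $\bar Q$ descendants span a space $\mathcal M'$ that is invariant under the superalgebra. The $\bar Q$'s form two $SU(2)$ doublets, so their monomials are counted by $(1+yz+z^2)^2$, where $z$ records the degree. Each monomial shifts $E$ by a fixed amount, and $T_q$ does not depend on $E$. The part of $\mathcal M'$ of charge $q$ is therefore counted by

$$N'_q=T_q+2y\,T_{q+1/2}+(y^2+2)\,T_{q+1}+2y\,T_{q+3/2}+T_{q+2}, \tag{5.4}$$

where $T_q=0$ outside $0\le q\le2$.

Inserting (3.6), (3.10), (4.3) and (5.3) gives

$$\begin{aligned}
N'_2&=a,\\
N'_{3/2}&=(a+b)\,y,\\
N'_1&=2by^2+a-2b+c,\\
N'_{1/2}&=(a+b)y^3+(2c-3a-b)\,y,\\
N'_0&=ay^4+(2b-3a+c)y^2+2c-4b ,
\end{aligned} \tag{5.5}$$

and $N'_{-q}=N'_q$.

The first four lines saturate (3.6), (4.2), (3.7) and (4.6). Hence $\mathcal M'$ contains every solution of positive charge. Complex conjugation gives the same bounds for negative charge, so $\mathcal M'$ contains those solutions too.

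Finally, let $v$ be a solution for the metric and four-form. Then $Qv$ and $\bar Qv$ are charged and lie in $\mathcal M'$. By (2.6), so do $L_{rs}v$ and $J_{\alpha\beta}v$. It follows that $v\in\mathcal M'$ whenever $E\neq0$ or $j\neq0$. A propagating field has solutions at every frequency, so no field is missing.

### 5.3 The spectrum

The top solutions are free $AdS_2$ fields of weight $w_j>1$. They admit only the standard normalizable boundary condition, and supersymmetry then fixes the boundary conditions for their descendants.

The positive frequency modes of one such field, together with their descendants, form a multiplet that is irreducible by (5.1). Its lowest state is reached by applying the two $\bar Q$'s that lower the weight. This state has spin $j$, weight $h=w_j-1$ and charge one less than the top solution. Since $h>j$, the multiplet is long and unitary [17].

Reading off the multiplicities from the $T_q$, we arrive at the main result. **For each eigenvalue $\lambda>0$ of $\Delta_X$, the spectrum consists exactly of the following long multiplets, each with**

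$$\boxed{\,h=-\tfrac12+\sqrt{(j+\tfrac12)^2+\lambda}\,}\tag{5.6}$$

| spin $j$ of lowest component | number at each of $q=\pm1$ | number at each of $q=\pm\frac12$ | number at $q=0$ | total |
|---|---|---|---|---|
| $0$ | $n_0$ | $0$ | $n_0+n_2$ | $3n_0+n_2$ |
| $\frac12,\frac32,\dots$ | $0$ | $2n_1$ | $0$ | $4n_1$ |
| $1,2,\dots$ | $n_0$ | $0$ | $3n_0+n_2$ | $5n_0+n_2$ |

Here $q$ is the charge of the lowest component. The $SL(2,\mathbb R)\times SU(2)$ content of a multiplet is as follows.

| charge | $(w,\text{spin})$ |
|---|---|
| $q\pm1$ | $(h+1,\,j)$ |
| $q\pm\frac12$ | $(h+\frac12,\,j\otimes\frac12),\ \ (h+\frac32,\,j\otimes\frac12)$ |
| $q$ | $(h,j),\ \ (h+1,j),\ \ (h+1,\,j\otimes1),\ \ (h+2,j)$ |

The charge identifies the ten-dimensional field to which each entry belongs. The masses are $m^2=w(w-1)$ for bosons and $|m|=w-\frac12$ for fermions. The wavefunctions follow by applying supersymmetry transformations to the solutions of sections 3.3, 3.4 and 4.1.

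The level $\lambda=0$ is four-dimensional supergravity, whose spectrum is known [1–4]. For holonomy exactly $SU(3)$ it consists of:

- the spectrum of [1], including its boundary modes;
- $2(\mathbf k)_{k=1,2,\dots}$ for each of the $h^{2,1}$ vector multiplets;
- $2(\mathbf k)_{k=\frac12,\frac32,\dots}$ for each of the $h^{1,1}+1$ hypermultiplets.

Together with (5.6), this is the full ten-dimensional spectrum.

### 5.4 Checks

**Dilatino masses.** An axio-dilaton mode of spin $l$ should have dilatino partners of spin $l\pm\frac12$, with weights $w_l+\frac12$ and $w_l-\frac12$. These are exactly the masses (4.4), which were computed from the field equation without using supersymmetry.

**Neutral fields.** The transverse polarizations of the metric and the self-dual four-form are counted by $[\mathrm{Sym}^2V-1+\frac12\Lambda^4V]$. Evaluating this with (3.1) and (3.3) gives $N'_0$ in (5.5). This count was not used in the derivation.

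**The torus.** Each momentum on $T^6$ contributes $(n_0,n_1,n_2)=(1,2,3)$. This gives 6 long multiplets at $j=0$ and 8 at every $j\ge\frac12$. As $\lambda\to0$, a long multiplet splits into the short multiplets with $k=j,\ j+\frac12,\ j+\frac12,\ j+1$, where $k=0$ is trivial. We obtain 20 short multiplets at $k=\frac12$, 30 at $k=1$, and 32 at every $k\ge\frac32$. This is the $\mathcal N=8$ spectrum of [2], apart from the multiplets that contain boundary modes.

## 6 Conclusion and Discussion

We have determined the linearized spectrum of type IIB supergravity on $AdS_2\times S^2\times X$ at every massive level. It depends on $X$ only through the spectrum of the Laplacian on forms of types $(0,0)$, $(0,1)$ and $(1,1)$. Numerical spectra such as those of [18] can be inserted directly into (5.6). All massive multiplets are long, so the four-dimensional calculations [1–4] contain every BPS multiplet of the ten-dimensional supergravity.

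All weights are real, so the Breitenlohner-Freedman bound [19] holds at every level. There are nevertheless tachyons, which correspond to relevant operators. A boson has $m^2<0$ when $0<w<1$. By (5.6) this happens only for the lowest component of a multiplet with $j=0$, whose mass is

$$m^2=\lambda+1-\sqrt{1+4\lambda}. \tag{6.1}$$

Each eigenvalue $0<\lambda<2$, in units of the $AdS_2$ radius, thus gives exactly $3n_0+n_2$ real tachyons, and there are no others in the massive spectrum.

The bound $m^2=-\frac14$ is reached at $\lambda=\frac34$. For $\lambda<\frac34$ the weight $h$ is less than $\frac12$. In that range supersymmetry selects the smaller root of $m^2=h(h-1)$. The rule of taking the larger root, which is used in [1] for the four-dimensional fields, would then give a spectrum that is not supersymmetric.

Our results concern the classical two-derivative theory. The multiplets (5.6) are not protected, and their weights may receive string corrections. It would be interesting to derive them from the worldsheet model of [6], and to carry out the corresponding calculation for type IIA throats.

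## A Conventions

The signature is mostly plus. Indices $M,N$ are ten-dimensional, $\mu,\nu=0,1$ refer to $AdS_2$, the directions $2,3$ refer to $S^2$, and $m,n=4,\dots,9$ refer to $X$. For a $p$-form $H$,

$$\hat H=\tfrac1{p!}H_{M_1\dots M_p}\Gamma^{M_1\dots M_p}.$$

The matrices are $32\times32$, so antisymmetrized products of different rank are linearly independent. The chiralities are $\Gamma_{11}\epsilon=-\epsilon$, $\Gamma_{11}\psi_M=-\psi_M$ and $\Gamma_{11}\chi=\chi$.

In an adapted orthonormal frame on $X$,

$$\omega=e^{45}+e^{67}+e^{89},\qquad \Omega=(e^4+ie^5)\wedge(e^6+ie^7)\wedge(e^8+ie^9).$$

The one-form $d^cf$ is obtained from $df$ by the rotation $e^4\to e^5$, $e^5\to-e^4$, and likewise in the other two planes. It is coclosed and has the same eigenvalue as $f$.
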